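\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,framed}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{mydef}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{rhp}{Riemann--Hilbert problem}

\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[The massive Thirring model with data of finite charge]{Inverse scattering for the massive Thirring model with arbitrary data of finite charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an inverse scattering transform for the massive Thirring model on all of $L^2(\R)$, with no assumption on smoothness, decay, size, eigenvalues, or resonances. The spectral data are two Weyl functions. We describe their range explicitly, prove that the direct transform is a homeomorphism satisfying a Plancherel identity, and recover the solution at every time from a uniquely solvable Riemann--Hilbert problem. In the absence of eigenvalues and resonances, the classical reflection coefficient is shown to suffice in $L^1(\R)\cap L^2(\R)$.
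\end{abstract}

\maketitle

\section{Introduction}

The massive Thirring model (MTM) \cite{Thirring} is a Lorentz invariant Dirac system with a cubic nonlinearity. In laboratory coordinates it reads
\begin{equation}\label{mtm}
\left\{\begin{array}{l}
i(u_t+u_x)+v+|v|^2u=0,\\
i(v_t-v_x)+u+|u|^2v=0.
\end{array}\right.
\end{equation}
Its integrability goes back to Mikhailov \cite{M}, Kuznetsov and Mikhailov \cite{KM}, and Kaup and Newell \cite{KN}. The equations $\psi_x=L\psi$ and $\psi_t=A\psi$ are compatible for all $\lambda\neq0$ exactly when (\ref{mtm}) holds, where
\begin{align}
L&=\frac i4(|u|^2-|v|^2)\sigma_3-\frac{i\lambda}2\begin{pmatrix}0&\bar v\\ v&0\end{pmatrix}
+\frac i{2\lambda}\begin{pmatrix}0&\bar u\\ u&0\end{pmatrix}+\frac i4(\lambda^2-\lambda^{-2})\sigma_3,\label{L}\\
A&=-\frac i4(|u|^2+|v|^2)\sigma_3-\frac{i\lambda}2\begin{pmatrix}0&\bar v\\ v&0\end{pmatrix}
-\frac i{2\lambda}\begin{pmatrix}0&\bar u\\ u&0\end{pmatrix}+\frac i4(\lambda^2+\lambda^{-2})\sigma_3,\label{A}
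\end{align}
and $\sigma_1,\sigma_2,\sigma_3$ denote the Pauli matrices.

After the works of Villarroel \cite{V}, Lee \cite{Lee}, and Zhou \cite{Zhou95}, Pelinovsky and Saalmann \cite{PS} developed the inverse scattering transform for initial data in $H^2(\R)\cap H^{1,1}(\R)$ with no eigenvalues or resonances. Here $f\in H^{1,1}$ means that $(1+|x|)f$ and $(1+|x|)f'$ are in $L^2$. Saalmann \cite{S} applied this transform to long-time asymptotics. He, Liu, and Qu \cite{HLQ} allowed eigenvalues and proved soliton resolution for generic data with two derivatives in the same weighted space. None of these results covers algebraic solitons, which decay like $|x|^{-1}$ and carry embedded eigenvalues \cite{KPR}. Their inclusion was posed as an open question in \cite{PS}. Since then they have been studied through explicit solutions \cite{LPT,ZHFP}.

The Cauchy problem itself requires only that the charge $Q:=\int_\R(|u|^2+|v|^2)dx$ be finite.

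\begin{thm}[Candy \cite{Candy}]\label{thm-wp}
The system (\ref{mtm}) is globally well posed in $L^2(\R)$. The solution $(u,v)\in C(\R,L^2(\R))$ conserves $Q$, and its value at each time depends continuously on $(u_0,v_0)\in L^2(\R)$. If $(u_0,v_0)\in H^n(\R)$ with $n\in\mathbb N$, then $(u,v)\in C(\R,H^n(\R))$.
\end{thm}

Our purpose is to extend inverse scattering to this whole space. We use the notation
\begin{equation}\label{notation}
z=\lambda^2,\qquad k=\tfrac14(z-z^{-1}),\qquad \ell=(|z|+|z|^{-1})^{1/2},\qquad \eta=\arg z,
\end{equation}
and regard functions of $\lambda$ in the first quadrant as functions of $z$ in the upper half-plane $\C^+$. For $z\in\C^+$ and $(u,v)\in L^2(\R)$, the equation $\psi_x=L\psi$ has unique solutions $e^{ikx}\varphi_+$ and $e^{-ikx}\phi_-$ such that $\varphi_+\to e_1=(1,0)^T$ as $x\to+\infty$ and $\phi_-\to e_2=(0,1)^T$ as $x\to-\infty$ (see Section \ref{sec-Jost}). Our spectral data are the \emph{Weyl functions}
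\begin{equation}\label{weyl}
w_+(z):=\frac{\varphi_+^{(2)}(0;z)}{\varphi_+^{(1)}(0;z)},\qquad
w_-(z):=\frac{\phi_-^{(1)}(0;z)}{\phi_-^{(2)}(0;z)},
\end{equation}
where superscripts label components.

To describe their range, we set $\cR:=\cR_++\cR_-$, where
$$
\cR_+(f):=\frac1\pi\int_0^\infty\log(1+|f(s)|^2)\frac{ds}s,\qquad
\cR_-(f):=\frac1\pi\int_{-\infty}^0\log\frac1{1-|f(s)|^2}\frac{ds}{|s|},
$$
and the last integrand is $+\infty$ where $|f|\ge1$. We use the factorization theory in $\C^+$ from \cite[Chapter II]{Garnett}. The Smirnov class $N^+$ consists of quotients of bounded analytic functions with outer denominators. A function in $N^+$ with bounded boundary values is in $H^\infty$. Any quotient $w$ of bounded analytic functions can be written as $w=g/J$, where $g\in N^+$ and $J$ is an inner function sharing no inner factor with $g$ ($J=1$ if $w=0$). This $J$ is unique up to a constant, and it divides the inner denominator of any other representation of $w$ with numerator in $N^+$.

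\begin{mydef}\label{def-S}
The class $\cS$ consists of those $w=g/J$ for which
\begin{equation}\label{inner}
J(z)=\prod_j\frac{z-z_j}{z-\bar z_j}\;\exp\left(i\int_{(0,\infty)}\frac{d\mu(s)}{s-z}\right),
\end{equation}
with $z_j\in\C^+$ and a singular measure $\mu\ge0$, and for which
\begin{equation}\label{E}
\cE(w):=\cR(w)+4\sum_j\arg z_j+2\int_{(0,\infty)}\frac{d\mu(s)}s<\infty.
\end{equation}
The distance between $w,\tilde w\in\cS$ is
$$
|\cE(w)-\cE(\tilde w)|+\int_{|z-i|<1/2}\min\{1,|w-\tilde w|\}\,d^2z .
$$
\end{mydef}

The product and the integral in (\ref{inner}) converge whenever (\ref{E}) holds. We can now state the main result.

\begin{thm}\label{thm-main}
{\rm(a)} The map $(u_0,v_0)\mapsto(w_+,w_-)$ is a homeomorphism of $L^2(\R;\C^2)$ onto $\cS\times\cS$, and
\begin{equation}\label{plancherel}
\int_{\R_\pm}(|u_0|^2+|v_0|^2)\,dx=\cE(w_\pm).
\end{equation}

{\rm(b)} For all $(w_+,w_-)\in\cS\times\cS$ and $(x,t)\in\R^2$, the Riemann--Hilbert problem \ref{rhp1} below has exactly one solution. The formulas (\ref{rec}) recover from it, for every $t\in\R$, the solution of (\ref{mtm}) with initial data $(u_0,v_0)$.
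\end{thm}

The second result keeps the spectral hypothesis and the reflection coefficient of \cite{PS}, both recalled in Section \ref{sec-classical}, but requires no derivatives or weights.

\begin{thm}\label{thm-L1}
Let $(u_0,v_0)\in L^1(\R)\cap L^2(\R)$ have no eigenvalues or resonances. Then its reflection coefficient $r$ is continuous for $\lambda\ne0$ and $\cR(r)\le Q$. For every $(x,t)\in\R^2$, the Riemann--Hilbert problem \ref{rhp2} below has exactly one solution, and the formulas (\ref{rec}) recover from it the solution of (\ref{mtm}).
\end{thm}

The reflection coefficient no longer determines the data if $L^1$ is replaced by any $L^p$ with $p>1$ (Remark \ref{rem-alg}). This is why Theorem \ref{thm-main} uses different spectral data.

Theorem \ref{thm-main}(a) has predecessors for other operators. For the self-adjoint Dirac operator on a half-line, the corresponding result is due to Sylvester and Winebrenner \cite{SW}, Denisov \cite{D}, and Bessonov and Gubkin \cite{BG}. Tsai \cite{Tsai} treated the discrete $SU(2)$ transform, where inner factors appear. The operator (\ref{L}) is of focusing type for $z>0$ and of defocusing type for $z<0$, and its potential term is unbounded at both $z=0$ and $z=\infty$.

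Several of our tools are borrowed. Trace formulas involving the arguments of the eigenvalues are known for the derivative NLS equation, see Bahouri and Perelman \cite{BP}. Extending a trace formula by semicontinuity is the method of Killip and Simon \cite{KS}. Avoiding spectral singularities by a change of contour is an idea of Zhou \cite{Zhou89}, used for the derivative NLS equation in \cite{JLPS}. Like Bilman and Miller \cite{BM}, we fill the excluded region with a fundamental matrix of the Lax pair. Our uniqueness argument is of the Phragm\'en--Lindel\"of type used for Borg--Marchenko theorems \cite{Ben}. Weyl functions also underlie the recent construction of NLS flows for smooth bounded data in \cite{KWXZ}.

Section \ref{sec-Jost} constructs the Jost functions for potentials in $L^2$. Section \ref{sec-coef} determines the range of the direct transform. Section \ref{sec-RH} solves the two Riemann--Hilbert problems and completes the proofs. Section \ref{sec-conclusion} lists some remaining questions.

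\section{Jost functions}\label{sec-Jost}

Time is fixed in this section and the next one. We write
$$
Q_+(x):=\int_x^\infty(|u|^2+|v|^2)\,dy,\qquad Q_-(x):=Q-Q_+(x).
$$

\subsection{Gauge transformation and existence}

Define
$$
\gamma(x):=\frac14\int_0^x(|u|^2-|v|^2)\,dy,\qquad p=(U,V):=e^{2i\gamma}(u,v).
$$
Since $|U|=|u|$ and $|V|=|v|$, the map $(u,v)\mapsto p$ is a norm-preserving homeomorphism of $L^2(\R)$, and also of $L^2(\R_+)$. The substitution
\begin{equation}\label{gauge}
\varphi_+=e^{-i\gamma(+\infty)}e^{i\gamma\sigma_3}m,\qquad m=(m_1,m_2)^T,
\end{equation}
leads to a system whose coefficients are linear in $p$ and $\bar p$:
\begin{equation}\label{system}
m_1'=\tilde q\,m_2,\qquad m_2'=-2ik\,m_2+q\,m_1,
\end{equation}
where $q=-\frac i2(\lambda V-\lambda^{-1}U)$ and $\tilde q=-\frac i2(\lambda\bar V-\lambda^{-1}\bar U)$. We have
\begin{equation}\label{sizes}
|q|,|\tilde q|\le\tfrac12\ell|p|,\qquad \Imag k=\tfrac14\ell^2\sin\eta,\qquad |k|\le\tfrac14\ell^2.
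\end{equation}
For $z\in\R_\pm$, the number $k$ is real and $\tilde q=\mp\bar q$, so that
\begin{equation}\label{unitary}
(|m_1|^2\pm|m_2|^2)'=0,\qquad z\in\R_\pm .
\end{equation}

\begin{lem}\label{lem-exist}
For $p\in L^2(\R)$ and $z\in\C^+$, the system (\ref{system}) has a solution $m$ with $m\to e_1$ as $x\to+\infty$. Every solution bounded on $\R_+$ is a multiple of $m$. The function $m(x;\cdot)$ is analytic in $\C^+$, and
\begin{equation}\label{bound}
\|m(\cdot;z)\|_{L^\infty}\le e^{Q/\sin\eta}.
\end{equation}
The map $p\mapsto m(\cdot;z)\in L^\infty(\R)$ is Lipschitz on bounded subsets of $L^2(\R)$, uniformly in each sector $\sin\eta\ge\delta>0$.
\end{lem}

\begin{proof}
We solve $m_1=1+Km_1$, $m_2=Tm_1$ in $L^\infty(\R)$, where
$$
Tf(x):=-\int_x^\infty e^{2ik(y-x)}q(y)f(y)\,dy,\qquad Kf(x):=-\int_x^\infty\tilde q\;Tf\,dy.
$$
By (\ref{sizes}) and the Cauchy--Schwarz inequality, $\|T\|\le\frac12(Q/\sin\eta)^{1/2}$. Moreover, $|Kf(x)|\le\int_x^\infty\rho|f|\,dy$, where
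$$
\rho(y):=|q(y)|\int_{-\infty}^ye^{-2(y-s)\Imag k}|\tilde q(s)|\,ds,\qquad
\|\rho\|_{L^1}\le\frac{\|q\|_{L^2}\|\tilde q\|_{L^2}}{2\Imag k}\le\frac Q{2\sin\eta}
$$
by Young's inequality. Hence $\|K^n\|\le\|\rho\|_{L^1}^n/n!$. The Neumann series converges locally uniformly in $z$, which gives existence, analyticity, and (\ref{bound}). Both $Tm_1$ and $Km_1$ vanish as $x\to+\infty$. The operator $T$ is real-linear in $p$, and $K$ is the restriction to the diagonal of a real-bilinear map obeying the same estimate. The Lipschitz bound therefore follows from the resolvent identity. Finally, the Wronskian of two solutions of (\ref{system}) is a constant multiple of $e^{-2ikx}$, so it vanishes if both are bounded on $\R_+$.
\end{proof}

The second Jost function is obtained by reflection. If $\check\varphi_+$ corresponds to the potential $(-\bar u(-x),-\bar v(-x))$, then (\ref{L}) gives
\begin{equation}\label{reflect}
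\phi_-(x;z)=\sigma_1\check\varphi_+(-x;z).
\end{equation}
In particular, $w_-$ is the function $w_+$ of the reflected potential.

\subsection{Limits for small and large $\lambda$}

If $p\in C_c^\infty(\R)$, then $m=e_1$ to the right of the support. In this case $m$ is analytic for all $\lambda\ne0$, with $m_1$ even and $m_2$ odd in $\lambda$. The next lemma is a variant of the asymptotics in \cite[Section 2]{PS}. We prove it because we need uniformity up to the real axis.

\begin{lem}\label{lem-smooth}
Let $p\in C_c^\infty(\R)$. Uniformly for $x\in\R$ and $\Imag z\ge0$, we have $m_2=O(\ell^{-1})$ and
\begin{equation}\label{m-limits}
m_1=\begin{cases}
\exp\left(-\frac i2\int_x^\infty|V|^2dy\right)+O(z^{-1}),& z\to\infty,\\[2pt]
\exp\left(\frac i2\int_x^\infty|U|^2dy\right)+O(z),& z\to0.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
For large $\ell$ we have $|k|\ge\ell^2/8$. Put
$$
c:=\frac{q\tilde q}{2ik},\qquad f:=-\ell\,\frac{q'+cq}{2ik},\qquad n:=\ell\left(m_2-\frac q{2ik}m_1\right).
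$$
Then (\ref{system}) becomes
$$
m_1'=cm_1+\ell^{-1}\tilde q\,n,\qquad n(x)=\int_x^\infty e^{2ik(y-x)}(cn-fm_1)\,dy.
$$
The functions $c$, $\ell^{-1}\tilde q$, $f$, $f'$ are uniformly bounded and supported in a fixed interval, and the exponential has modulus at most one. By Gronwall's inequality, $m_1$, $n$, and $m_1'$ are uniformly bounded. Integration by parts now gives $\int_x^\infty e^{2ik(y-x)}fm_1dy=O(\ell^{-2})$, and a second use of Gronwall's inequality gives $n=O(\ell^{-2})$. Thus $m_2=O(\ell^{-1})$ and $m_1=\exp(-\int_x^\infty c\,dy)+O(\ell^{-2})$. It remains to note that
$$
c=\frac i2\,\frac{z|V|^2+z^{-1}|U|^2-2\Real(U\bar V)}{z-z^{-1}}.
$$
\end{proof}

\begin{lem}\label{lem-limits}
Let $(u,v)\in L^2(\R)$, and let $z$ stay in a sector $\sin\eta\ge\delta>0$. Then, uniformly in $x$,
\begin{equation}\label{phi-limits}
\varphi_+\to e^{\mp iQ_+(x)/4}e_1,\qquad \phi_-\to e^{\mp iQ_-(x)/4}e_2,
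\end{equation}
with the upper sign as $z\to\infty$ and the lower sign as $z\to0$. Moreover, in $L^2(\R)$,
\begin{equation}\label{L2-limits}
\lim_{z\to\infty}\lambda\varphi_+^{(2)}=-ve^{-iQ_+/4},\qquad
\lim_{z\to0}\lambda^{-1}\varphi_+^{(2)}=-ue^{iQ_+/4}.
\end{equation}
\end{lem}

\begin{proof}
By the uniform Lipschitz bound of Lemma \ref{lem-exist}, the limits of $m$ in Lemma \ref{lem-smooth} extend by density, without rates, to all $p\in L^2(\R)$. With (\ref{gauge}) and (\ref{reflect}), this proves (\ref{phi-limits}).

Next, $m_2=Tm_1=S_k(qm_1/2ik)$, where $S_k$ is the Fourier multiplier with symbol $2k/(2k+\xi)$. The symbol is bounded by $1/\delta$ and tends to $1$ pointwise, so $S_k$ tends strongly to the identity in $L^2(\R)$ in both limits. Also, in $L^2(\R)$, we have $\lambda q/2ik\to-V$ as $z\to\infty$ and $\lambda^{-1}q/2ik\to-U$ as $z\to0$. Since $m_1$ converges uniformly, (\ref{L2-limits}) follows from (\ref{gauge}).
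\end{proof}

By (\ref{phi-limits}), the functions (\ref{weyl}) are meromorphic in $\C^+$ and tend to zero at $0$ and $\infty$ in every such sector.

\section{Scattering coefficients}\label{sec-coef}

In view of (\ref{reflect}), it suffices to study $w_+=m_2(0;\cdot)/m_1(0;\cdot)$. This function depends only on the restriction of $p$ to $\R_+$, and we denote it by $w[p]$.

\subsection{Trace formula for smooth potentials}

We start with a version of Jensen's formula.

\begin{lem}\label{lem-jensen}
Let $F$ be analytic near every point of $\overline{\C^+}\setminus\{0\}$, with $|F|\le1$ on $\R_+$ and $|F|\ge1$ on $\R_-$. Assume that, in $\overline{\C^+}$, $F=F_0+O(z)$ as $z\to0$ and $F=F_\infty+O(z^{-1})$ as $z\to\infty$, where $|F_0|=|F_\infty|=1$. Then $F$ is an outer function times a finite Blaschke product, whose zeros we denote by $z_j$. The increment $\cA(F)$ of $\arg F$ along the real axis from $-\infty$ to $0$ satisfies
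\begin{equation}\label{jensen}
2\cA(F)=4\sum_j\arg z_j+\frac2\pi\int_\R\big|\log|F(s)|\big|\frac{ds}{|s|}\ \ge0.
\end{equation}
\end{lem}

\begin{proof}
The function $F$ is bounded and has finitely many zeros in $\overline{\C^+}$. Its singular inner factor could only be supported at $0$ and $\infty$, and is trivial because $F_0F_\infty\ne0$. Since $s^{-1}\log|F(s)|$ is integrable,
$$
F(z)=O(z)\prod_j\frac{z-z_j}{z-\bar z_j},\qquad
O(z)=F_\infty\exp\left(\frac1{\pi i}\int_\R\frac{\log|F(s)|}{s-z}\,ds\right).
$$
For real $z$, the $j$-th factor equals $e^{2i\arg(z_j-z)}$, so it contributes $2\arg z_j$ to $\cA(F)$. The function $O$ is continuous and has no zeros in the closed second quadrant, including $0$ and $\infty$. Its contribution can thus be computed along the imaginary axis. By dominated convergence it equals $-\frac1\pi\int_\R s^{-1}\log|F(s)|\,ds$. Since $s^{-1}\log|F(s)|\le0$, we get (\ref{jensen}).
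\end{proof}

Let $p\in C_c^\infty(\R)$. By (\ref{unitary}), $|m_1|^2\pm|m_2|^2=1$ for $z\in\R_\pm$. Together with Lemma \ref{lem-smooth}, this shows that $F=m_1(x;\cdot)$ satisfies the hypotheses of Lemma \ref{lem-jensen}. We claim that
\begin{equation}\label{trace}
2\cA(m_1(x;\cdot))=Q_+(x).
\end{equation}
Indeed, $m_1$ is continuous and has no zeros for $(x,z)\in\R\times[-\infty,0]$, so both sides are continuous in $x$. They agree modulo $4\pi$ by (\ref{m-limits}), and both vanish for large $x$.

At $x=0$, the function $m_2$ is in $H^\infty$ and has no common zeros with $m_1$. Also $|m_1|^{-2}=1\pm|w[p]|^2$ on $\R_\pm$. Hence (\ref{jensen}) and (\ref{trace}) yield
\begin{equation}\label{trace-smooth}
w[p]\in\cS,\qquad \cE(w[p])=\|p\|_{L^2(\R_+)}^2\qquad\text{for }p\in C_c^\infty(\R).
\end{equation}

\subsection{Estimates on the Weyl functions}

For $a$ in the unit ball of $H^\infty(\C^+)$, define
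\begin{equation}\label{Delta}
\Delta(a):=\sup_{0<\eta<\pi}\frac1{\pi-\eta}\int_0^\infty\log\frac1{|a(\tau e^{i\eta})|}\,\frac{d\tau}\tau\in[0,\infty].
\end{equation}
By Fatou's lemma, $\Delta$ is lower semicontinuous under pointwise convergence in $\C^+$. If $a\not\equiv0$, its canonical factorization reads
$$
\log\frac1{|a(z)|}=\sum_j\log\left|\frac{z-\bar z_j}{z-z_j}\right|+\int_\R\frac{\Imag z}{|s-z|^2}\,d\sigma(s)+c\Imag z,
$$
where $c\ge0$ and $d\sigma=-\pi^{-1}\log|a(s)|\,ds+d\mu$ with a singular measure $\mu\ge0$.

\begin{lem}\label{lem-Delta}
If $c>0$ or $\sigma((-\infty,0])>0$, then $\Delta(a)=\infty$. Otherwise,
$$
\Delta(a)=2\sum_j\arg z_j+\int_{(0,\infty)}\frac{d\sigma(s)}s.
$$
\end{lem}

\begin{proof}
Integrate each term against $d\tau/\tau$ on the ray $z=\tau e^{i\eta}$. The term $c\Imag z$ gives $\infty$ if $c>0$. The kernel $\Imag z/|s-z|^2$ gives $(\pi-\eta)/s$ for $s>0$, $\eta/|s|$ for $s<0$, and $\infty$ for $s=0$. With $\eta_j=\arg z_j$, expansion of the logarithm shows that the $j$-th term of the sum gives
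$$
4\sum_{n\ge1}\frac{\sin n\eta\,\sin n\eta_j}{n^2}=2\min\{\eta,\eta_j\}\,(\pi-\max\{\eta,\eta_j\}).
$$
After division by $\pi-\eta$, all these quantities are nondecreasing in $\eta$. The assertion follows by monotone convergence as $\eta\uparrow\pi$.
\end{proof}

In particular, $\Delta(a_1a_2)=\Delta(a_1)+\Delta(a_2)$. Definition \ref{def-S} says that $w\in\cS$ if and only if $\cE(w)=\cR(w)+2\Delta(J)$ is finite. For any representation $w=g/J$ with $g\in N^+$ and $J$ inner, possibly with common factors, we have
\begin{equation}\label{E-upper}
\cE(w)\le\cR(g)+2\Delta(J),
\end{equation}
and $w\in\cS$ if the right-hand side is finite.

\begin{lem}\label{lem-lsc}
Let $w_n\in\cS$ converge almost everywhere in $\C^+$ to a meromorphic function $w$, and let $\liminf\cE(w_n)<\infty$. Then $w\in\cS$ and $\cE(w)\le\liminf\cE(w_n)$.
\end{lem}

\begin{proof}
We may assume that $\cE(w_n)$ converges. Write $w_n=g_n/J_n$ as in Definition \ref{def-S}. Let $O_n$ be outer with modulus $(1+|w_n|^2)^{-1/2}$ on $\R_+$ and $1$ on $\R_-$. Then $a_n:=J_nO_n$ and $b_n:=g_nO_n$ lie in the unit ball of $H^\infty$, and Lemma \ref{lem-Delta} gives
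$$
|a_n|^2+|b_n|^2=1\ \text{ on }\R_+,\qquad \cE(w_n)=2\Delta(a_n)+\cR_-(b_n).
$$
Along a subsequence, $(a_n,b_n)\to(a,b)$ weak-$*$ in $L^\infty(\R)$, and hence pointwise in $\C^+$. We may also assume that $\Delta(a_n)$ and $\cR_-(b_n)$ converge. Then $\Delta(a)\le\lim\Delta(a_n)<\infty$. Consequently $a\not\equiv0$, $w=b/a$, and $|a|=1$ almost everywhere on $\R_-$.

By Mazur's lemma in $L^2(ds/(1+s^2))$, suitable convex combinations of the tails of the sequence $(a_n,b_n)$ converge to $(a,b)$ almost everywhere on $\R$. Convexity and Fatou's lemma give $|a|^2+|b|^2\le1$ on $\R_+$ and
$$
\cR_-(w)=\cR_-(b)\le\lim\cR_-(b_n).
$$
Let $a=JO$ be the inner-outer factorization. On $\R_+$ we have $1+|w|^2\le|O|^{-2}$, so $\cR_+(w)\le2\Delta(O)$. Applying (\ref{E-upper}) to $w=(b/O)/J$, we obtain $\cE(w)\le2\Delta(a)+\cR_-(b)\le\lim\cE(w_n)$.
\end{proof}

\begin{lem}\label{lem-direct}
If $p\in L^2(\R_+)$, then $w[p]\in\cS$, $\cE(w[p])\le\|p\|_{L^2}^2$, and
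\begin{equation}\label{lower}
\int_0^\infty\log^+\frac1{|m_1(0;i\tau)|}\,\frac{d\tau}\tau\le\frac\pi4\|p\|_{L^2}^2.
\end{equation}
\end{lem}

\begin{proof}
First let $p\in C_c^\infty(\R_+)$. Let $a$ be the Blaschke factor of $m_1(0;\cdot)$ times the outer function with boundary modulus $\min\{1,|m_1(0;\cdot)|\}$. Then $|a|\le\min\{1,|m_1(0;\cdot)|\}$ in $\C^+$, and $2\Delta(a)\le\|p\|_{L^2}^2$ by (\ref{jensen}) and (\ref{trace}). Taking $\eta=\pi/2$ in (\ref{Delta}) proves (\ref{lower}).

For general $p$, choose $p_n\in C_c^\infty(\R_+)$ with $p_n\to p$ in $L^2$. The Jost functions converge for every $z\in\C^+$ by Lemma \ref{lem-exist}. Fatou's lemma gives (\ref{lower}), and the other assertions follow from (\ref{trace-smooth}) and Lemma \ref{lem-lsc}.
\end{proof}

The bound (\ref{lower}) prevents the Jost functions from degenerating under weak limits.

\begin{lem}\label{lem-weak}
If $p_n\rightharpoonup p$ weakly in $L^2(\R_+)$, then a subsequence of $w[p_n]$ converges to $w[p]$ outside a discrete subset of $\C^+$.
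\end{lem}

\begin{proof}
Let $m^n$ be the Jost function of $p_n$. By (\ref{bound}) and Montel's theorem, a subsequence of $m^n(0;\cdot)$ converges to an analytic function $m^*$ in $\C^+$. By (\ref{lower}) and Fatou's lemma, $m_1^*\not\equiv0$.

Fix $z\in\C^+$. The functions $m^n(\cdot;z)$ are bounded in $L^\infty(\R_+)$ and, by (\ref{system}), in $H^1(0,X)$ for each $X$. A further subsequence converges locally uniformly on $[0,\infty)$. The coefficients of (\ref{system}) converge weakly, so the limit is a bounded solution of (\ref{system}) for $p$ with initial value $m^*(z)$. By Lemma \ref{lem-exist}, $m^*(z)$ is a multiple of $m(0;z)$. Hence $m_2^*/m_1^*=w[p]$ wherever $m_1^*\neq0$.
\end{proof}

\subsection{Rational Weyl functions}

We call $w$ \emph{elementary} if $w/\lambda$ is a rational function of $z$ that has no real poles and vanishes at infinity, and if $|w|<1$ on $\R_-$. Such functions belong to $\cS$. As for Dirac systems with rational spectral data \cite{GKS}, their inverse problem is finite-dimensional.

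\begin{lem}\label{lem-rational}
For every elementary $w$ there is $p\in L^2(\R_+)$ with $w[p]=w$ and $\|p\|_{L^2}^2\le\cE(w)$.
\end{lem}

\begin{proof}
If $w=0$, take $p=0$. Otherwise write $w=\lambda h/f$ with coprime polynomials $f=\sum_{j=0}^Nf_jz^j$ and $h=\sum_{j=0}^{N-1}h_jz^j$, where $f_N=1$. The polynomial
$$
D(s):=|f(s)|^2+s|h(s)|^2,\qquad s\in\R,
$$
is monic of degree $2N$ and positive on $\R$. Hence $D=|d|^2$ on $\R$ for a monic polynomial $d$ with all zeros in the lower half-plane.

We let $f$ and $h$ evolve for $x\ge0$, starting from these polynomials, according to
\begin{equation}\label{ode}
\partial_xf=-\frac i2(z\bar V-\bar U)h,\qquad
\partial_xh=-\frac i2\left[(zh+Vf)-\frac{h+Uf}z\right],
\end{equation}
where
\begin{equation}\label{closure}
U:=-h_0/f_0,\qquad V:=-h_{N-1}/f_N .
\end{equation}
By (\ref{closure}), the right-hand sides are polynomials of degrees at most $N$ and $N-1$. Thus (\ref{ode}) is a closed system of ordinary differential equations for the coefficients, smooth where $f_0f_N\ne0$. It states that $(f,\lambda h)^T$ solves (\ref{system}) with $p=(U,V)$.

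By (\ref{unitary}), $D$ does not depend on $x$. Therefore $|f_N|=1$ and $|f_0|^2=D(0)>0$. Evaluating $D$ at $N+1$ positive points shows that all coefficients of $f$ and $h$ remain bounded. The solution thus exists for all $x\ge0$.

For each $x$, the function $f/d$ satisfies the hypotheses of Lemma \ref{lem-jensen}. The quantity $\cA(x):=\cA(f/d)$ is continuous in $x$ and equals $\arg f_0-\arg f_N-\arg d(0)$ modulo $2\pi$. From (\ref{ode}) and (\ref{closure}),
$$
\partial_xf_0=-\tfrac i2|U|^2f_0,\qquad \partial_xf_N=\tfrac i2|V|^2f_N,
$$
so that $2\cA'(x)=-|p(x)|^2$. By (\ref{jensen}), $\cA(x)\ge0$ for all $x$. At $x=0$ we have $|f/d|^{-2}=1\pm|w|^2$ on $\R_\pm$, and the zeros of $f$ in $\C^+$ are the poles of $w$, so $2\cA(0)=\cE(w)$. It follows that $\|p\|_{L^2}^2\le\cE(w)$. Finally, $(f,\lambda h)^T$ is bounded for $x\geq0$, and Lemma \ref{lem-exist} gives $w[p]=w$.
\end{proof}

\subsection{The range of the direct transform}

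\begin{lem}\label{lem-approx}
For every $w\in\cS$ there are elementary functions $w_n$ such that $w_n\to w$ outside a discrete subset of $\C^+$ and $\limsup\cE(w_n)\le\cE(w)$.
\end{lem}

\begin{proof}
Let $w=g/J\not\equiv0$. We approximate $J$ and $g$ separately, locally uniformly in $\C^+$. Successive approximations are combined by a diagonal choice.

In (\ref{inner}), truncate the product and approximate the finite measure $d\mu(s)/s$ weakly by finitely supported measures of the same mass on $(0,\infty)$. The factor produced by an atom $c\delta_s$ of $\mu$ is
$$
\exp\left(\frac{ic}{s-z}\right)=\lim_{n\to\infty}\left(\frac{z-\zeta_n}{z-\bar\zeta_n}\right)^n,\qquad \zeta_n:=se^{ic/(2ns)},
$$
and $2n\arg\zeta_n=c/s$ for large $n$. We obtain finite Blaschke products $J_n\to J$ with $\Delta(J_n)\le\Delta(J)$.

The numerator is treated in three steps. In each of them, the upper limit of $\cR$ along the approximating sequence is at most $\cR(g)$.

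\emph{Step 1.} For $n\ge2$, let $O_n$ be outer with $O_n(i)>0$ and boundary modulus $(1-\frac1n)\min\{1,n\ell^{-2}/|g|\}$. The logarithms of these moduli are Poisson integrable and increase to zero, so $gO_n\to g$. Clearly $\cR(gO_n)\le\cR(g)$. The function $(z+i)^2z^{-1}gO_n$ is in $N^+$ and is bounded by $n$ on $\R$, hence in $\C^+$. Since $|z+i|^2\ge1+|z|^2$, we may assume from now on that, for some $C,\delta>0$,
\begin{equation}\label{g-bounds}
|g|\le C\ell^{-2}\ \text{ in }\C^+,\qquad |g|\le1-\delta\ \text{ on }\R_-.
\end{equation}

\emph{Step 2.} For $0<\varepsilon<1$, put $g_\varepsilon(z):=\varepsilon^{-1}\int_0^\varepsilon g(e^\tau z)\,d\tau$. The derivative $g_\varepsilon'(z)=(g(e^\varepsilon z)-g(z))/(\varepsilon z)$ is bounded, so $g_\varepsilon$ is continuous in $\overline{\C^+}$. Its boundary values are the same averages of the boundary values of $g$. Hence (\ref{g-bounds}) holds for $g_\varepsilon$ with $C$ replaced by $eC$, and $g_\varepsilon\to g$ in $\C^+$ and almost everywhere on $\R$. By dominated convergence, $\cR(g_\varepsilon)\to\cR(g)$. So we may also assume that $g$ is continuous in $\overline{\C^+}$.

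\emph{Step 3.} The function $(z+i)g/\lambda$ is now analytic in $\C^+$ and continuous in $\overline{\C^+}\cup\{\infty\}$. It is therefore a uniform limit of polynomials $P_n$ in $(z-i)/(z+i)$. The functions $g_n:=\lambda P_n/(z+i)$ satisfy $\sup\ell|g_n-g|\to0$. Thus $|g_n|\le1-\delta/2$ on $\R_-$ for large $n$. Since $\int_\R\ell^{-2}|s|^{-1}ds<\infty$, dominated convergence gives $\cR(g_n)\to\cR(g)$.

The functions $w_n=g_n/J_n$ are elementary, and (\ref{E-upper}) completes the proof.
\end{proof}

\begin{lem}\label{lem-onto}
For every $w\in\cS$ there is $p\in L^2(\R_+)$ with $w[p]=w$ and $\|p\|_{L^2}^2=\cE(w)$.
\end{lem}

\begin{proof}
Take $w_n$ from Lemma \ref{lem-approx} and the corresponding $p_n$ from Lemma \ref{lem-rational}. A subsequence converges weakly to some $p$ with $\|p\|_{L^2}^2\le\cE(w)$. Lemma \ref{lem-weak} gives $w[p]=w$, and Lemma \ref{lem-direct} gives the opposite inequality.
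\end{proof}

\section{Riemann--Hilbert problems}\label{sec-RH}

Let $(u,v)$ be the solution of Theorem \ref{thm-wp} with data $(u_0,v_0)\in L^2(\R)$. The functions $\varphi_+$, $\phi_-$, and $Q_\pm$ now depend on $(x,t)$, while $w_\pm$ always refer to $t=0$. We set
$$
\theta(x,t;\lambda):=\tfrac14(z-z^{-1})x+\tfrac14(z+z^{-1})t.
$$
The matrices $L$, $A$, $e^{i\theta\sigma_3}$, and $e^{ic\sigma_3}$ with a real constant $c$ all have the symmetries
\begin{equation}\label{sym}
X(-\lambda)=\sigma_3X(\lambda)\sigma_3,\qquad X(\bar\lambda)=\sigma_2\overline{X(\lambda)}\sigma_2.
\end{equation}

\subsection{Time evolution of the Jost functions}

\begin{lem}\label{lem-Phi}
For every $(x,t)\in\R^2$ there is a matrix function $\Phi(x,t;\cdot)$, analytic in $\C\setminus\{0\}$, which satisfies (\ref{sym}), $\det\Phi=1$, and $\|\Phi\|\le e^{C\ell^2}$ with $C=C(x,t,Q)$. In the first quadrant,
\begin{equation}\label{transport}
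\Phi(x,t;\lambda)\,[\varphi_+,\phi_-](0,0;z)=[\varphi_+,\phi_-](x,t;z)\,e^{i\theta\sigma_3}.
\end{equation}
\end{lem}

\begin{proof}
First let $(u_0,v_0)\in C_c^\infty(\R)$. The solution is smooth, and its support spreads with speed at most one because
$$
\partial_t(|u|^2+|v|^2)+\partial_x(|u|^2-|v|^2)=0.
$$
Let $\Phi$ solve the compatible equations $\Phi_x=L\Phi$, $\Phi_t=A\Phi$ with $\Phi(0,0)=I$. It is analytic for $\lambda\neq0$, has determinant one, and satisfies (\ref{sym}). For bounded $t$ and large positive $x$, the vector $e^{i\theta}e_1$ solves both equations. Its continuation as a joint solution is $e^{i\theta}\varphi_+$. In the same way $e^{-i\theta}\phi_-$ is a joint solution, which proves (\ref{transport}).

By conservation of $Q$ and Fubini's theorem, there is $y\in[0,1]$ such that the integral of $|u|^2+|v|^2$ over the segment from $(y,0)$ to $(y,t)$ is at most $|t|Q$. Its integral over the polygonal path through $(0,0)$, $(y,0)$, $(y,t)$, $(x,t)$ is then at most $(2+|t|)Q$. Since $\|L\|+\|A\|\le C\ell^2(1+|u|^2+|v|^2)$, Gronwall's inequality along this path gives the bound on $\Phi$.

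For general data, fix $(x,t)$ and approximate $(u_0,v_0)$ in $L^2$ by data in $C_c^\infty(\R)$. By Montel's theorem, a subsequence of the corresponding matrices converges locally uniformly in $\C\setminus\{0\}$. The limit satisfies (\ref{transport}) by Theorem \ref{thm-wp} and Lemma \ref{lem-exist}, and it inherits the other properties.
\end{proof}

\subsection{Riemann--Hilbert problem for the Weyl functions}

Define
$$
W(\lambda):=\begin{pmatrix}1&w_-(z)\\ w_+(z)&1\end{pmatrix}
$$
in the first quadrant, and extend it to the other quadrants by (\ref{sym}). For $R>2$, the set
$$
\Omega:=\{\lambda\ne0:\ |\Imag\lambda^2|>|\Real\lambda^2|,\ \ell>R\}
$$
consists of four truncated sectors at the origin and four at infinity. By Lemma \ref{lem-limits}, we can fix $R$ so large that the off-diagonal entries of $W$ have modulus at most $1/2$ in $\overline\Omega\setminus\{0\}$. Any such $R$ may be used.

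\begin{framed}
\begin{rhp}\label{rhp1}
Given $(x,t)\in\R^2$, find a $2\times2$ matrix function $M(x,t;\cdot)$ with the following properties.
\begin{enumerate}
\item $M$ is analytic in $\C\setminus\partial\Omega$. On $\partial\Omega\setminus\{0\}$ it has continuous boundary values $M_{\rm in}$ and $M_{\rm out}$ from inside and outside $\Omega$.
\item $M_{\rm in}=M_{\rm out}\,e^{i\theta\sigma_3}We^{-i\theta\sigma_3}$ on $\partial\Omega\setminus\{0\}$.
\item $M$ is bounded in $\Omega$, and $\|M\|\le e^{C\ell^2}$ outside $\Omega$ for some $C$.
\item $M\to I$ as $\lambda\to\infty$ along $\arg\lambda=\pi/4$.
\end{enumerate}
\end{rhp}
\end{framed}

\begin{lem}\label{lem-rhp}
The Riemann--Hilbert problem \ref{rhp1} has exactly one solution. For every $t\in\R$,
\begin{equation}\label{rec}
u=-\lim_{\lambda\to0}\lambda^{-1}M_{21},\qquad
v=-\Big(\lim_{\lambda\to0}M_{11}\Big)\lim_{\lambda\to\infty}\lambda M_{21}.
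\end{equation}
The limits are taken along $\arg\lambda=\pi/4$. The limit of $M_{11}$ is uniform in $x$, and the other two hold in $L_x^2(\R)$.
\end{lem}

\begin{proof}
By conservation of the charge,
$$
\nu:=Q_+(0,0)-Q_+(x,t)=Q_-(x,t)-Q_-(0,0).
$$
Define
$$
M:=\begin{cases}
e^{-i\nu\sigma_3/4}\,\Phi We^{-i\theta\sigma_3},&\lambda\in\Omega,\\
e^{-i\nu\sigma_3/4}\,\Phi e^{-i\theta\sigma_3},&\lambda\notin\overline\Omega.
\end{cases}
$$
Conditions (1) and (2), the bound outside $\Omega$, and the symmetries (\ref{sym}) follow from Lemma \ref{lem-Phi}. In the part of $\Omega$ lying in the first quadrant, (\ref{transport}) gives
$$
M=e^{-i\nu\sigma_3/4}\left[\frac{\varphi_+(x,t;z)}{\varphi_+^{(1)}(0,0;z)},\ \frac{\phi_-(x,t;z)}{\phi_-^{(2)}(0,0;z)}\right].
$$
By (\ref{phi-limits}), this matrix tends to $I$ at infinity and to $e^{-i\nu\sigma_3/2}$ at the origin. This proves (4) and, by symmetry, (3). By (\ref{L2-limits}), $\lambda M_{21}\to-e^{i\nu/2}v$ at infinity and $\lambda^{-1}M_{21}\to-u$ at the origin, which proves (\ref{rec}).

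Let $\tilde M$ be another solution. We have $\det M=1$ outside $\Omega$ and $|\det M|\ge3/4$ in $\Omega$. Hence $E:=\tilde MM^{-1}$ satisfies (3) and (4). It has no jump, so it is analytic in $\C\setminus\{0\}$. Near infinity, the complement of $\Omega$ consists of four sectors of opening $\pi/4$. The function $E$ is bounded on their sides and is $O(e^{C|\lambda|^2})$ inside them. The Phragm\'en--Lindel\"of theorem applies in such sectors to any order less than $4$, so $E$ is bounded near infinity. The same argument in the variable $1/\lambda$ bounds $E$ near the origin. By Liouville's theorem and (4), $E=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The Riemann--Hilbert problem \ref{rhp1} involves only $w_+$ and $w_-$. By Lemma \ref{lem-rhp} at $t=0$, these functions determine $(u_0,v_0)$. Applied to potentials vanishing on $\R_-$, for which $w_-=0$, this shows that $p\mapsto w[p]$ is injective on $L^2(\R_+)$. By Lemmas \ref{lem-direct} and \ref{lem-onto}, it is a bijection onto $\cS$, and $\cE(w[p])=\|p\|_{L^2}^2$ for all $p$.

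This identity and Lemma \ref{lem-exist} show that the map is continuous. Conversely, let $w[p_n]\to w[p]$ in $\cS$. Then $\|p_n\|_{L^2}\to\|p\|_{L^2}$. By Lemma \ref{lem-weak}, every weak limit point $p_*$ of $p_n$ satisfies $w[p_*]=w[p]$ in the disc $|z-i|<1/2$, and hence in $\C^+$. So $p_*=p$. Weak convergence and convergence of the norms give $p_n\to p$ in $L^2$.

Undoing the gauge transformation and using (\ref{reflect}) for the left half-line proves (a). Since every pair in $\cS\times\cS$ comes from a potential, Lemma \ref{lem-rhp} proves (b).
\end{proof}

\begin{remark}
The matrix $M$ can be constructed from $w_\pm$ without solving (\ref{mtm}). By Lemma \ref{lem-lsc} and Theorem \ref{thm-main}(a), the potentials obtained from Lemma \ref{lem-approx} and the system (\ref{ode}) converge strongly. This gives $(u_0,v_0)$ and the fundamental matrix $\Phi(\cdot,0)$. For $t\neq0$ one can use Krichever's nonlinear d'Alembert formula \cite{Kr}. Put
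$$
Y_0:=\Phi(x,t)\Phi(x-t,0)^{-1},\qquad Y_\infty:=\Phi(x,t)\Phi(x+t,0)^{-1}.
$$
For smooth solutions these are transport matrices along characteristics. Since $L+A$ is a polynomial in $\lambda$ and $L-A$ is a polynomial in $\lambda^{-1}$, they are analytic at $0$ and at $\infty$, respectively. By the maximum principle, this persists for $L^2$ solutions. Thus $Y_\infty^{-1}Y_0$ is a canonical factorization of the known matrix $\Phi(x+t,0)\Phi(x-t,0)^{-1}$ on the unit circle. It determines $\Phi(x,t)$, and hence $M$, up to a constant left factor, which is fixed by condition (4).
\end{remark}

\subsection{Riemann--Hilbert problem for the reflection coefficient}\label{sec-classical}

Let $(u_0,v_0)\in L^1(\R)\cap L^2(\R)$. Then $L-ik\sigma_3$ is integrable in $x$ for every $\lambda\ne0$, and the usual Volterra equations apply, see \cite[Sections 2 and 3]{PS}. They define $\varphi_+,\phi_-$ for $\Imag\lambda^2\ge0$ and $\varphi_-,\phi_+$ for $\Imag\lambda^2\le0$, with $\varphi_\pm\to e_1$ and $\phi_\pm\to e_2$ as $x\to\pm\infty$. These functions are analytic in the open quadrants. For $\lambda\neq0$ they are continuous up to the axes and depend continuously on the potential in $L^1\cap L^2$.

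Write $f^*(\lambda):=\overline{f(\bar\lambda)}$. At $x=t=0$ and for $\lambda^2\in\R\setminus\{0\}$, the scattering relations are
\begin{equation}\label{scattering}
\varphi_-=\alpha\varphi_++\beta\phi_+,\qquad \phi_-=-\beta^*\varphi_++\alpha^*\phi_+.
\end{equation}
Here $\alpha$ is even, $\beta$ is odd, and $|\alpha|^2\pm|\beta|^2=1$ for $z\in\R_\pm$. As in \cite{PS}, the absence of eigenvalues and resonances means that $\alpha^*=\det[\varphi_+,\phi_-]$ has no zeros for $z\in\overline{\C^+}\setminus\{0\}$. The reflection coefficient is $r:=\beta/\alpha$. Its modulus is a function of $z$, so $\cR(r)$ is defined.

\begin{framed}
\begin{rhp}\label{rhp2}
Given $(x,t)\in\R^2$, find a $2\times2$ matrix function $M(x,t;\cdot)$ with the following properties.
\begin{enumerate}
\item $M$ is analytic in $\C\setminus(\R\cup i\R)$. Away from the origin it has continuous boundary values $M_\pm$ from $\pm\Imag\lambda^2>0$.
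\item On $(\R\cup i\R)\setminus\{0\}$,
$$
M_+=M_-\begin{pmatrix}1&-r^*e^{2i\theta}\\ -re^{-2i\theta}&1+rr^*\end{pmatrix}.
$$
\item $\|M\|\le\exp(C/\sin^2\eta)$ for some $C$.
\item $M\to I$ as $\lambda\to\infty$ along $\arg\lambda=\pi/4$.
\end{enumerate}
\end{rhp}
\end{framed}

Up to conjugation by ${\rm diag}(1,\lambda)$, this jump is that of the second Riemann--Hilbert problem in \cite{PS}. Condition (3) allows us to work without a uniform bound on $r$.

\begin{proof}[Proof of Theorem \ref{thm-L1}]
Continuity of $r$ follows from that of the Jost functions. For data in $C_c^\infty(\R)$ and $x$ to the left of the support, $|m_1(x;\cdot)|=|\alpha|$ on $\R$. Hence (\ref{jensen}) and (\ref{trace}) give
$$
\frac2\pi\int_\R\big|\log|\alpha|\big|\frac{dz}{|z|}\le Q.
$$
By Fatou's lemma this extends to $L^1\cap L^2$. The left-hand side equals $\cR(r)$, because $|\alpha|^{-2}=1\pm|r|^2$ on $\R_\pm$.

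Next we bound $\alpha^*$ from below. The function $H:=\log|\alpha^*|$ is harmonic in the variable $\log z$ in the strip $0<\eta<\pi$. It satisfies $H\le2Q/\sin\eta$ by (\ref{bound}), and it is bounded on the line $\eta=\pi/2$ by (\ref{phi-limits}). Consider a point at distance $\varepsilon$ from the boundary of the strip, and the disc of radius $(\pi-\varepsilon)/2$ centered at the nearest point of the middle line. In this disc, $C/\varepsilon-H$ is positive. By Harnack's inequality, its value at the given point is at most $2\pi/\varepsilon$ times its value at the center. Therefore
\begin{equation}\label{alpha-lower}
|\alpha^*|^{-1}\le\exp(C/\sin^2\eta),\qquad z\in\C^+.
\end{equation}

Using the Jost functions at $x=t=0$, set $P:=[\varphi_+,\phi_-/\alpha^*]$ for $\Imag\lambda^2>0$ and $P:=[\varphi_-/\alpha,\phi_+]$ for $\Imag\lambda^2<0$. This matrix satisfies (\ref{sym}) and $\det P=1$. Define
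$$
M:=e^{iQ_+(x,t)\sigma_3/4}\,\Phi Pe^{-i\theta\sigma_3}.
$$
Conditions (1) and (2) follow from Lemma \ref{lem-Phi} and (\ref{scattering}). In the first quadrant, (\ref{transport}) gives
$$
M=e^{iQ_+(x,t)\sigma_3/4}\,[\varphi_+(x,t;z),\ \phi_-(x,t;z)/\alpha^*].
$$
Hence (3) follows from (\ref{bound}), (\ref{alpha-lower}), and symmetry. Lemma \ref{lem-limits} gives $\alpha^*\to e^{-iQ/4}$ at infinity, and then (4). It also gives $\lambda M_{21}\to-e^{-iQ_+/2}v$ at infinity, as well as $M_{11}\to e^{iQ_+/2}$ and $\lambda^{-1}M_{21}\to-u$ at the origin. This proves (\ref{rec}).

If $\tilde M$ is another solution, then $E:=\tilde MM^{-1}$ is analytic in $\C\setminus\{0\}$ and satisfies (3) and (4). We use Levinson's log-log theorem \cite{Levinson}: if $\mathcal M\ge e$ is decreasing on $(0,1)$ and $\int_0^1\log\log\mathcal M(y)\,dy<\infty$, then the functions analytic in the square $|\Real\zeta|,|\Imag\zeta|<1$ and bounded by $\mathcal M(|\Imag\zeta|)$ are uniformly bounded on each compact subset. Apply it to the entries of $E(\lambda_0e^{\zeta/2})$ for all $\lambda_0\in(\R\cup i\R)\setminus\{0\}$, with $\mathcal M(y)=e^{C/y^2}$. It follows that $E$ is bounded in fixed sectors around the axes. In the remaining sectors it is bounded by (3). Liouville's theorem and (4) give $E=I$.
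\end{proof}

\begin{remark}\label{rem-alg}
The algebraic soliton
$$
u=\frac{2e^{it}}{1-2ix},\qquad v=-\frac{2e^{it}}{1+2ix}
$$
belongs to $L^p(\R)$ for every $p>1$. Substitution into (\ref{system}) shows that, at $t=0$ and for $z\neq-1$,
$$
\varphi_+=\frac1{i(z+1)\sqrt{1+4x^2}}\begin{pmatrix}z-1+2ix(z+1)\\ 2\lambda\end{pmatrix}.
$$
This vector tends to $-e_1$ as $x\to-\infty$. Hence $\alpha$ and $r$ extend continuously to the constants $-1$ and $0$. The coefficient $\alpha$ has no zeros, and $r$ does not distinguish the soliton from the zero solution. The Weyl functions $w_\pm=\pm2\lambda/(z-1)$ do distinguish it. They satisfy
$$
\cE(w_\pm)=\frac4\pi\int_0^\infty\log\left|\frac{s+1}{s-1}\right|\frac{ds}s=2\pi,
$$
in agreement with (\ref{plancherel}) and $Q=4\pi$.
\end{remark}

\section{Conclusion}\label{sec-conclusion}

We have shown that the Weyl functions are global coordinates on the space of data of finite charge, and that every solution in this space is recovered from a Riemann--Hilbert problem whose jump depends explicitly on $(x,t)$. Eigenvalues of any number and multiplicity, resonances, and algebraic solitons need no separate treatment.

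Three questions are left open. First, we have not described the subsets of $\cS\times\cS$ that correspond to the spaces $H^s(\R)$ with $s>0$, nor the exact range of $r$ in Theorem \ref{thm-L1}. Second, Theorem \ref{thm-main} produces potentials with a nonzero singular measure $\mu$, and their spatial behavior remains to be understood. Third, our estimates are not uniform as $|t|\to\infty$. Such uniformity would be needed to apply the transform to the stability of algebraic solitons, or to extend the soliton resolution of \cite{HLQ} to rough and nongeneric data.

\begin{thebibliography}{99}

\bibitem{BP} H. Bahouri and G. Perelman, ``Global well-posedness for the derivative nonlinear Schr\"odinger equation'', Invent. Math. {\bf 229} (2022).

\bibitem{Ben} C. Bennewitz, ``A proof of the local Borg--Marchenko theorem'', Comm. Math. Phys. {\bf 218} (2001).

\bibitem{BG} R. Bessonov and P. Gubkin, ``Direct and inverse spectral continuity for Dirac operators'', arXiv:2505.00485.

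\bibitem{BM} D. Bilman and P.D. Miller, ``A robust inverse scattering transform for the focusing nonlinear Schr\"odinger equation'', Comm. Pure Appl. Math. {\bf 72} (2019).

\bibitem{Candy} T. Candy, ``Global existence for an $L^2$ critical nonlinear Dirac equation in one dimension'', Adv. Differential Equations {\bf 16} (2011).

\bibitem{D} S.A. Denisov, ``Continuous analogs of polynomials orthogonal on the unit circle and Krein systems'', Int. Math. Res. Surv. (2006).

\bibitem{Garnett} J.B. Garnett, {\em Bounded Analytic Functions}, Springer, 2007.

\bibitem{GKS} I. Gohberg, M.A. Kaashoek, and A.L. Sakhnovich, ``Canonical systems with rational spectral densities: explicit formulas and applications'', Math. Nachr. {\bf 194} (1998).

\bibitem{HLQ} C. He, J. Liu, and C. Qu, ``Massive Thirring model: inverse scattering and soliton resolution'', arXiv:2307.15323.

\bibitem{JLPS} R. Jenkins, J. Liu, P. Perry, and C. Sulem, ``Global existence for the derivative nonlinear Schr\"odinger equation with arbitrary spectral singularities'', Anal. PDE {\bf 13} (2020).

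\bibitem{KN} D.J. Kaup and A.C. Newell, ``On the Coleman correspondence and the solution of the massive Thirring model'', Lett. Nuovo Cimento {\bf 20} (1977).

\bibitem{KS} R. Killip and B. Simon, ``Sum rules for Jacobi matrices and their applications to spectral theory'', Ann. of Math. {\bf 158} (2003).

\bibitem{KPR} M. Klaus, D.E. Pelinovsky, and V.M. Rothos, ``Evans function for Lax operators with algebraically decaying potentials'', J. Nonlinear Sci. {\bf 16} (2006).

\bibitem{KWXZ} S. Kotani, Y. Wang, J. Xu, and S. Zhang, ``Global flows for the cubic nonlinear Schr\"odinger equation without decay assumptions'', arXiv:2609.23324.

\bibitem{Kr} I.M. Krichever, ``An analogue of d'Alembert's formula for the equations of the principal chiral field and for the sine-Gordon equation'', Soviet Math. Dokl. {\bf 22} (1980).

\bibitem{KM} E.A. Kuznetsov and A.V. Mikhailov, ``On the complete integrability of the two-dimensional classical Thirring model'', Theor. Math. Phys. {\bf 30} (1977).

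\bibitem{Lee} J.-H. Lee, ``Solvability of the derivative nonlinear Schr\"odinger equation and the massive Thirring model'', Theor. Math. Phys. {\bf 99} (1994).

\bibitem{Levinson} N. Levinson, {\em Gap and Density Theorems}, Amer. Math. Soc., 1940.

\bibitem{LPT} Z.-Q. Li, D.E. Pelinovsky, and S.-F. Tian, ``Exponential and algebraic double-soliton solutions of the massive Thirring model'', J. Math. Phys. (2025).

\bibitem{M} A.V. Mikhailov, ``Integrability of the two-dimensional Thirring model'', JETP Lett. {\bf 23} (1976).

\bibitem{PS} D.E. Pelinovsky and A. Saalmann, ``Inverse scattering for the massive Thirring model'', in {\em Nonlinear Dispersive Partial Differential Equations and Inverse Scattering}, Springer, 2019; arXiv:1801.00039.

\bibitem{S} A. Saalmann, ``Long-time asymptotics for the massive Thirring model'', arXiv:1807.00623.

\bibitem{SW} J. Sylvester and D.P. Winebrenner, ``Linear and nonlinear inverse scattering'', SIAM J. Appl. Math. {\bf 59} (1998).

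\bibitem{Thirring} W. Thirring, ``A soluble relativistic field theory'', Ann. Physics {\bf 3} (1958).

\bibitem{Tsai} Y.-J. Tsai, {\em $SU(2)$ Non-linear Fourier Transform}, Ph.D. thesis, UCLA, 2005.

\bibitem{V} J. Villarroel, ``The DBAR problem and the Thirring model'', Stud. Appl. Math. {\bf 84} (1991).

\bibitem{ZHFP} Z. Zhao, C. He, B. Feng, and D.E. Pelinovsky, ``Rational solutions for algebraic solitons in the massive Thirring model'', arXiv:2603.28544.

\bibitem{Zhou89} X. Zhou, ``Direct and inverse scattering transforms with arbitrary spectral singularities'', Comm. Pure Appl. Math. {\bf 42} (1989).

\bibitem{Zhou95} X. Zhou, ``Inverse scattering transform for systems with rational spectral dependence'', J. Differential Equations {\bf 115} (1995).

\end{thebibliography}

\end{document}
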